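\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22truemm]{geometry}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\cInn}{\overline{\operatorname{Inn}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}

\title{The weak homotopy type of inner automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every separable unital C*-algebra $A$, we show that the loop space of $\Inn(A)$, taken with the point-norm topology, is weakly equivalent to the group of asymptotically central unitary paths starting at $1$. If $A$ absorbs $\mathcal O_\infty$, the inner and the approximately inner automorphisms have the same homotopy groups in positive degrees. This computes these groups for all unital Kirchberg algebras, extending T. Sogabe's result for the Cuntz algebras. The corresponding statement fails for the irrational rotation algebras. We also show that the inner and the approximately inner automorphism groups of an infinite dimensional factor with separable predual are weakly contractible exactly when the factor is not full.
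\end{abstract}

\section{Introduction}
We study the homotopy groups of the inner automorphism group $\Inn(A)\subset\Aut(A)$ of an operator algebra. As an abstract group, $\Inn(A)$ is the unitary group $U(A)$ modulo its center. In the presence of non-trivial central sequences, its topology is weaker than the quotient topology. A continuous family of inner automorphisms then need not be implemented by a continuous family of unitaries, even locally.

The homotopy groups of $\Aut(A)$ for Kirchberg algebras were computed by M. Dadarlat \cite{D}. For these algebras, M. Izumi and H. Matui \cite{IM} related loops in $\Aut(A\otimes\mathbb K)$ to asymptotically central unitary paths. Using both results, T. Sogabe \cite{S} recently proved that $\Inn(\mathcal O_n)\to\Aut(\mathcal O_n)$ is a weak homotopy equivalence, and deduced that $U(\mathcal O_n)\to\Inn(\mathcal O_n)$ is not a fibration. His proof uses the particular K-groups of $\mathcal O_n$. For von Neumann algebras, N. Ozawa \cite{O} obtained contractibility theorems under the assumption that the algebra absorbs the hyperfinite II$_1$ factor tensorially.

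In this paper, we describe the weak homotopy type of $\Inn(A)$ for an arbitrary separable unital C*-algebra. Let $U(A)^\flat$ be the group of paths $u:[0,1)\to U(A)$ with $u(0)=1$ and $\Ad u(t)\to{\rm id}$ as $t\to1$. We prove that
$$U(A)^\flat\ni u\mapsto \Ad u\in\Omega\Inn(A)$$
is a weak homotopy equivalence (Theorem \ref{M}). Neither nuclearity nor simplicity is needed, and the theorem holds for any continuous homomorphism from a separable, locally path connected group onto a metrizable group. A Baire category argument shows that single paths lift approximately, and the group structure extends this to families. Thus we replace the missing fibration by an approximate lifting property of the kind introduced in \cite{CD}.

For an $\mathcal O_\infty$-stable algebra, the same group $U(A)^\flat$ also models the loop space of the closure $\cInn(A)$. This gives
$$\pi_n(\Inn(A))\cong\pi_n(\Aut(A))\cong KK(C_\nu A,S^{n+1}A),\quad n\geq1,$$
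for every unital Kirchberg algebra, without the UCT (Corollary \ref{K}). In the presence of traces, the main theorem gives an obstruction to such a comparison (Corollary \ref{rot}).

We also treat all infinite dimensional factors $M$ with separable predual. The groups $\Inn(M)$ and $\cInn(M)$ are weakly contractible if $M$ is not full, and are of type $K(\mathbb Z,2)$ otherwise (Corollary \ref{vN}). Our conclusion is weaker than the contractibility in \cite{O}, but it applies to every non-full factor, including the II$_1$ factors with property $\Gamma$ which are not McDuff.

\section{Preliminaries}
\subsection{Notation}
A finite complex means a finite simplicial complex, not necessarily connected. For a topological group $K$, we write $PK$ for the group of paths $\gamma:[0,1]\to K$ with $\gamma(0)=1$, equipped with the compact-open topology. The subgroup of loops is denoted by $\Omega K$.

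Throughout the paper, $\rho:G\to H$ is a continuous homomorphism of metrizable groups. We fix a bounded left invariant metric $d$ on $H$ and write $|h|:=d(h,1)$. One has
$$d(h,k)=|h^{-1}k|,\qquad d(hl,k)\leq d(h,k)+|l|.$$
We use the same symbols for the supremum metric on $PH$. The sets $\rho^{-1}(N)$, where $N$ is a neighborhood of $1\in H$, are called $\rho$-neighborhoods.

There are two main examples, both with $\rho=\Ad$.

1) Let $A$ be a separable unital C*-algebra. We take $G=U(A)$ with the norm topology, and a subgroup $H\supset\Inn(A)$ of $\Aut(A)$ with the point-norm topology. A base of $\rho$-neighborhoods is given by
$$V(F,\delta):=\{u\in G\mid \|[u,a]\|<\delta,\ a\in F\},$$
where $F\subset A$ is finite and $\delta>0$.

2) Let $M$ be a von Neumann algebra with separable predual. We take $G=U(M)$ with the strong topology, and a subgroup $H\supset\Inn(M)$ of $\Aut(M)$ with the $u$-topology. The same formula, with finite sets $F\subset M_*$, gives a base of $\rho$-neighborhoods.

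In both cases, $G$ is separable. It is also locally path connected, as one sees from the paths $t\mapsto e^{it\arg u}$.

\subsection{The group $G^\flat$}
Let $G^\flat$ be the group of continuous maps $u:[0,1)\to G$ satisfying $u(0)=1$ and $\lim_{t\to1}\rho(u(t))=1$. Extending $\rho\circ u$ to $t=1$ defines a homomorphism
$$\Phi:G^\flat\to\Omega H.$$
We give $G^\flat$ the weakest topology containing the compact-open topology for which $\Phi$ is continuous. For a finite complex $X$, a continuous map $X\to G^\flat$ is the same thing as a continuous map $X\times[0,1)\ni(x,t)\mapsto u_x(t)\in G$ with
$$u_x(0)=1,\qquad \lim_{t\to1}\sup_{x\in X}|\rho(u_x(t))|=0.$$
The topological group $G^\flat$ does not change when $H$ is replaced by its subgroup $\rho(G)$. The map $\Phi$ is modeled on the construction in \cite{IM}, but we do not use the uniform norm topology on the paths.

\begin{dfn}
We say that $\rho$ lifts paths approximately if $\rho(PG)$ is dense in $PH$.
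\end{dfn}

\begin{lem}\label{fam}
Assume that $\rho$ lifts paths approximately. Let $X$ be a finite complex of dimension $n$, and let $\gamma:X\to PH$ be continuous.

1) Let $Y\subset X$ be a subcomplex, possibly empty, and let $\eta>0$. Every continuous $u:Y\to PG$ with $d(\rho u_y,\gamma_y)\leq\eta$ for $y\in Y$ has a continuous extension to $X$ with $d(\rho u_x,\gamma_x)\leq(4n+1)\eta$.

2) There is a continuous map $U:X\times[0,1)\to PG$ with
$$\lim_{s\to1}\sup_{x\in X}d(\rho U_{x,s},\gamma_x)=0.$$
\end{lem}
\begin{proof}
For every $r>0$, the set $W_r:=\{z\in PG\mid |\rho z|\leq r\}$ is contractible, by the homotopy sending $z$ to $t\mapsto z(st)$.

Subdivide $X$ so that the image under $\gamma$ of each simplex has diameter at most $\eta$. For each vertex $v\notin Y$, choose $u_v\in PG$ with $d(\rho u_v,\gamma_v)\leq\eta$. Suppose that $u$ is defined on the union of $Y$ and the $k$-skeleton, with error at most $(4k+1)\eta$. Let $\sigma\not\subset Y$ be a $(k+1)$-simplex with a vertex $v$. For $x\in\partial\sigma$, one has
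$$|\rho(u_v^{-1}u_x)|\leq d(\rho u_v,\gamma_v)+d(\gamma_v,\gamma_x)+d(\gamma_x,\rho u_x)\leq(4k+3)\eta.$$
Thus $x\mapsto u_v^{-1}u_x$ extends to a map $z:\sigma\to W_{(4k+3)\eta}$. The formula $u_x:=u_vz_x$ extends $u$ over $\sigma$ with error at most $(4k+5)\eta$. This proves 1).

For 2), put $s_k:=1-2^{-k}$. By 1), one can define $U$ on $X\times\{s_k\}$ with error at most $2^{-k}$. Applying 1) again, we extend it over $X\times[s_k,s_{k+1}]$ with error at most $(4n+5)2^{-k}$.
\end{proof}

\begin{prop}\label{we}
Assume that $\rho$ lifts paths approximately.

1) The map $\Phi:G^\flat\to\Omega H$ is a weak homotopy equivalence.

2) An element $h\in H$ lies in the path component of $1$ if and only if there is a continuous $u:[0,1)\to G$ with $u(0)=1$ and $\lim_{t\to1}\rho(u(t))=h$.
\end{prop}
\begin{proof}
Given $\gamma:X\to PH$, take $U$ as in Lemma \ref{fam}, 2), and consider its diagonal
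$$\widehat U_x(t):=U_{x,t}(t),\quad t\in[0,1).$$
One has $\widehat U_x(0)=1$, and $\rho(\widehat U_x(t))\to\gamma_x(1)$ uniformly in $x$. Taking $X$ to be a point proves the non-trivial implication of 2).

Since $\Phi$ is a homomorphism of topological groups, it suffices for 1) to show that $[X,G^\flat]\to[X,\Omega H]$ is bijective for every finite complex $X$.

First, we prove surjectivity. If $\gamma$ takes values in $\Omega H$, then $\widehat U$ is a continuous map $X\to G^\flat$. The map $\Gamma_x(s,t):=\rho(U_{x,s}(t))$ extends continuously to $s=1$ by $\Gamma_x(1,t):=\gamma_x(t)$. The loops
$$t\mapsto\Gamma_x(\max\{r,t\},t),\quad r\in[0,1],$$
form a homotopy from $\Phi\circ\widehat U$ to $\gamma$.

Next, suppose that $\gamma=\Phi\circ u$ for some $u:X\to G^\flat$. We claim that $\widehat U$ is homotopic to $u$, whatever the choice of $U$. For $s,t\in[0,1)$, put $z_x(s,t):=u_x(t)^{-1}U_{x,s}(t)$. Then $z_x(s,0)=1$, and $|\rho(z_x(s,t))|\to0$ as $s\to1$, uniformly in $x$ and $t$. Hence
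$$t\mapsto u_x(t)z_x(t,rt),\quad r\in[0,1],$$
is a homotopy in $G^\flat$ from $u$ to $\widehat U$.

Finally, let $u^0,u^1:X\to G^\flat$ be given, and let $\gamma:X\times[0,1]\to\Omega H$ be a homotopy between $\Phi\circ u^0$ and $\Phi\circ u^1$. Choose $U$ for this $\gamma$. By the claim, the two ends of $\widehat U:X\times[0,1]\to G^\flat$ are homotopic to $u^0$ and $u^1$. This proves injectivity.
\end{proof}

We will use the following condition on $\rho$.

\medskip\noindent
(C) The group $G$ is weakly contractible, and every $\rho$-neighborhood $V$ contains a $\rho$-neighborhood $V'$ such that each map from a finite complex into $V'$ is homotopic in $V$ to the constant map $1$.

\begin{lem}\label{con}
If $\rho$ has dense range and satisfies {\rm (C)}, then $H$ is weakly contractible.
\end{lem}
\begin{proof}
Let $\gamma\in PH$, and let $V'\subset V$ be as in (C). Take a fine partition $0=t_0<\dots<t_m=1$ and elements $g_i\in G$, with $g_0=1$, such that $\rho(g_i)$ is close to $\gamma(t_i)$ and $g_i^{-1}g_{i+1}\in V'$. One can join $g_i$ to $g_{i+1}$ in $g_iV$. Since $V$ is arbitrary, $\rho$ lifts paths approximately. Joining in the same way the terms of a sequence with $\rho(g_k)\to h$, using shrinking $\rho$-neighborhoods, shows that $H$ is path connected.

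By Proposition \ref{we}, it remains to contract a map $u:X\to G^\flat$ from a finite complex. Condition (C) and the homotopy extension property have the following consequence. If $(Z_k,Y_k)$ are pairs of finite complexes and $f_k:Y_k\to G$ satisfy $\sup|\rho f_k|\to0$, then the $f_k$ have extensions to $Z_k$ with the same property.

Put $s_k:=1-2^{-k}$. We construct $w:X\times[0,1]\times[0,1)\to G$ with
$$w(x,0,t)=u_x(t),\qquad w(x,1,t)=w(x,r,0)=1.$$
Apply the above statement first to the complexes $X\times[0,1]\times\{s_k\}$, and then to $X\times[0,1]\times[s_k,s_{k+1}]$. The resulting map $w$ is a null-homotopy of $u$ in $G^\flat$.
\end{proof}

\subsection{Almost central unitaries in C*-algebras}
Let $D$ be $\mathcal O_\infty$ or $\mathcal O_2$. We need two standard facts. For a unital C*-algebra $B$, two unitaries of $B\otimes D$ with the same $K_1$-class are homotopic \cite[Lem. 2.1.7]{P}. If $A\cong A\otimes D$ is separable and unital, there are unital $*$-homomorphisms $\theta_k:A\otimes D\to A$ with $\theta_k(a\otimes1)\to a$ for all $a\in A$ \cite[Th. 2.2]{TW}.

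\begin{lem}\label{ac}
Let $A$ be a separable unital C*-algebra.

1) Assume $A\cong A\otimes\mathcal O_\infty$. For every finite $F\subset A$ and $\epsilon>0$, there is $\delta\in(0,\epsilon)$ such that any product $z_1z_2$ with $z_1,z_2\in V(F,\delta)$ is connected in $V(F,\epsilon)$ to an element of $V(F,\delta)$.

2) If $A\cong A\otimes\mathcal O_\infty$, then $\Ad:U(A)\to\cInn(A)$ lifts paths approximately.

3) If $A\cong A\otimes\mathcal O_2$, then $\Ad$ satisfies {\rm (C)}.
\end{lem}
\begin{proof}
Let $B$ be the full C*-algebra of the free group on $g_1,g_2$. Choose orthogonal projections $p,q\in\mathcal O_\infty$ with $[p]_0=[q]_0=[1]_0$. There is a path of unitaries $(w_t)_{t\in[0,1]}$ in $B\otimes\mathcal O_\infty$ with
$$w_0=g_1g_2\otimes1,\qquad w_1=g_1\otimes p+g_2\otimes q+1\otimes(1-p-q),$$
because these two unitaries have the same $K_1$-class.

For a pair $z=(z_1,z_2)$ of unitaries in $A$, define $\pi_z:B\to A$ by $\pi_z(g_i)=z_i$. For $w\in B\otimes\mathcal O_\infty$ and $a\in F$, one has
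$$\lim_{\delta\to0}\ \sup_{z_1,z_2\in V(F,\delta)}\|[(\pi_z\otimes{\rm id})(w),a\otimes1]\|=0.$$
Indeed, this holds when $w$ is a group element tensored with an element of $\mathcal O_\infty$, and the supremum is a seminorm in $w$ bounded by $2\|a\|\|w\|$. For the same reason, the convergence is uniform on the compact set $\{w_t\}$. Choose $\delta<\epsilon$ so that the supremum is less than $\epsilon$ for all $w_t$ and $a\in F$.

Let $z_1,z_2\in V(F,\delta)$. At $t=1$, the commutator has norm $\max_i\|[z_i,a]\|<\delta$. Hence, for large $k$, the path $\theta_k((\pi_z\otimes{\rm id})(w_t))$ lies in $V(F,\epsilon)$ and ends in $V(F,\delta)$. Its initial point converges to $z_1z_2\in V(F,\epsilon)$ as $k\to\infty$. Adding a short path at the beginning proves 1).

For 2), let $\gamma\in P\cInn(A)$, and let $F,\epsilon,\delta$ be as in 1). Choose a partition $0=t_0<\dots<t_m=1$ and unitaries $u_i$, with $u_0=1$, such that
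$$\|\Ad u_j(a)-\gamma(t)(a)\|<\delta/2,\qquad a\in F,\quad t\in[t_i,t_{i+1}],\quad j=i,i+1.$$
Then $u_{i+1}^*u_i\in V(F,\delta)$. Suppose that a path $u$ starting at $1$ has been constructed on $[0,t_i]$, with $u(t_i)=u_iz$ and $z\in V(F,\delta)$. Since $u_iz=u_{i+1}(u_{i+1}^*u_i)z$, statement 1) extends $u$ over $[t_i,t_{i+1}]$ inside $u_{i+1}V(F,\epsilon)$, ending in $u_{i+1}V(F,\delta)$. The resulting path satisfies $\|\Ad u(t)(a)-\gamma(t)(a)\|<2\epsilon$ for all $t$ and $a\in F$.

For 3), take a path of unitaries $w_t$ in $C(\mathbb T)\otimes\mathcal O_2$ from the canonical generator of $C(\mathbb T)$ to $1$, and choose $\delta$ as above. A map $x\mapsto z_x\in V(F,\delta)$ from a finite complex defines homomorphisms $\pi_x:C(\mathbb T)\to A$. For large $k$, the homotopy $\theta_k((\pi_x\otimes{\rm id})(w_t))$ lies in $V(F,\epsilon)$. It ends at $1$, and its initial map converges uniformly to $x\mapsto z_x$ as $k\to\infty$. This gives the required null-homotopy. The case $F=\emptyset$ shows that $U(A)$ is weakly contractible.
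\end{proof}

\subsection{Almost centralizing unitaries in factors}
Let $M$ be a factor with separable predual, let $\varphi$ be a faithful normal state, and let $\omega$ be a free ultrafilter on $\mathbb N$. The norm $\|a\|_\varphi:=\varphi(a^*a)^{1/2}$ defines the strong topology of $U(M)$.

We recall the following from \cite{C} and \cite[Ch. XIV]{T}. The factor $M$ is full if $\Inn(M)$ is closed. In this case, $U(M)/\mathbb T\to\Inn(M)$ is a homeomorphism. Otherwise, the asymptotic centralizer $M_\omega$ is diffuse. This is a finite von Neumann subalgebra of the Ocneanu ultrapower $M^\omega$ commuting with $M$, and its trace $\tau_\omega$ satisfies $\varphi^\omega(ab)=\varphi(a)\tau_\omega(b)$ for $a\in M$, $b\in M_\omega$.

The proof below follows the strategy of D. Jekel \cite{J}: spread out the spectral measures, take an approximate logarithm, and iterate. We use a centralizing sequence in place of free independence, which keeps the commutators small.

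\begin{lem}\label{fac}
If $M$ is not full, then $\Ad:U(M)\to\Aut(M)$ satisfies {\rm (C)}.
\end{lem}
\begin{proof}
Take a self-adjoint $h=(h_k)_k\in M_\omega$ whose distribution is uniform on $[-\pi,\pi]$, with $h_k=h_k^*$ and $\|h_k\|\leq\pi$. For $0<\kappa<1$, choose a continuous function $\chi:\mathbb T\to[0,1]$ which vanishes near $-1$ and equals $1$ outside an arc of Haar measure $\kappa$. Put
$$f_r(z):=z\exp(-ir\chi(z)\arg z),\quad r\in[0,1].$$
This is a continuous path in $C(\mathbb T)$ with $f_0(z)=z$ and $|f_r(z)-1|\leq|z-1|$. The function $f_1$ equals $1$ outside the arc.

Let $u:X\to U(M)$ be a map from a finite complex, and let $0<s\leq1$. The $\varphi^\omega$-distribution of $u_xe^{ish}$ is the convolution of the distributions of $u_x$ and $e^{ish}$. It is therefore dominated by $s^{-1}$ times the Haar measure. Writing $v_{x,k}:=u_xe^{ish_k}$, we obtain
\begin{equation}\label{est}
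\lim_{k\to\omega}\sup_{x\in X}\|f_1(v_{x,k})-1\|_\varphi^2\leq4\kappa/s.
\end{equation}
To see that the estimate is uniform, choose $x_k$ attaining the supremum and put $x:=\lim_\omega x_k$. Then $(v_{x_k,k})_k$ represents $u_xe^{ish}$ in $M^\omega$.

For each $k$, we have a homotopy from $u$ to $x\mapsto f_1(v_{x,k})$, given by
\begin{equation}\label{hom}
u_xe^{irsh_k}\quad(0\leq r\leq1),\qquad\text{followed by}\qquad f_r(v_{x,k})\quad(0\leq r\leq1).
\end{equation}
Along it, the $\|\cdot\|_\varphi$-distance from $1$ is at most $\|u_x-1\|_\varphi+\pi s$.

Let $B_R:=\{v\in U(M)\mid\|v-1\|_\varphi<R\}$, and suppose $u(X)\subset B_R$. Choose $s$ with $\sup_x\|u_x-1\|_\varphi+\pi s<R$, and then $\kappa$ with $4\kappa/s<R^2/4$. By (\ref{est}), for a suitable $k$ the homotopy (\ref{hom}) stays in $B_R$ and ends in $B_{R/2}$. Repeat this with $R/2,R/4,\dots$. The concatenation converges uniformly to $1$, so $u$ is homotopic to $1$ in $B_R$. Taking $R=3$ shows that $U(M)$ is weakly contractible.

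Finally, fix a finite $F\subset M_*$ and $\epsilon>0$. Choose $R$ with $B_R\subset V(F,\epsilon)$, take $s=1$, and fix $\kappa$ with $4\kappa<R^2$. Approximating the compact family $\{f_r\}$ by trigonometric polynomials gives $\delta\in(0,\epsilon)$ such that
$$f_r(V(F,\delta))\subset V(F,\epsilon),\quad r\in[0,1].$$
Suppose $u(X)\subset V(F,\delta)$. For $\psi\in F$, one has
$$\|[u_xe^{irh_k},\psi]\|\leq\|[u_x,\psi]\|+\|[h_k,\psi]\|,$$
and the last term tends to $0$ along $\omega$. For a suitable $k$, the first half of (\ref{hom}) lies in $V(F,\delta)$, while the second half lies in $V(F,\epsilon)$ and ends in $B_R$. The previous paragraph completes the null-homotopy.
\end{proof}

\section{The main theorem}
The next lemma uses the surjectivity of $\rho$ in an essential way. Density of the range is not enough, as Corollary \ref{rot} will show.

\begin{lem}\label{B}
If $G$ is separable and locally path connected and $\rho$ is surjective, then $\rho$ lifts paths approximately.
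\end{lem}
\begin{proof}
Fix $\gamma\in PH$ and $\epsilon>0$. For a path $u$ in $G$, we call $d(\rho(u(t)),\gamma(t))$ its error at $t$. An interval $[a,b]\subset[0,1]$ is called good if, for every $\delta>0$, there is a path $u:[a,b]\to G$ whose error is at most $\epsilon+\delta$ everywhere and at most $\delta$ at $a$ and $b$. Points are good by surjectivity.

First, if $[a,b]$ and $[b,c]$ are good, then so is $[a,c]$. Indeed, take paths $u,v$ on these intervals for the parameter $\delta/3$, and continue $u$ by $t\mapsto v(t)v(b)^{-1}u(b)$. This increases the error of $v$ by at most $|\rho(v(b)^{-1}u(b))|\leq2\delta/3$.

Let $O\subset[0,1]$ be the open set of points having a neighborhood all of whose closed subintervals are good. Every compact interval in $O$ is good by the first step. More generally, $[a,b]$ is good whenever $(a,b)\subset O$. To see this, choose $[a',b']\subset(a,b)$ so that $\gamma([a,a'])$ and $\gamma([b',b])$ have diameter at most $\delta/2$. Take a path on $[a',b']$ for the parameter $\delta/2$, and extend it by constants.

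Next, we show that $E:=[0,1]\setminus O$ is empty. Choose a path connected neighborhood $N$ of $1\in G$ with $|\rho(g)|\leq\epsilon/4$ for $g\in N$. By separability, $G$ is covered by countably many translates $g_jN$. The closed sets $K_j:=\overline{\rho(g_jN)}$ cover $H$, and each has diameter at most $\epsilon/2$. If $E$ is not empty, the Baire category theorem gives an index $j$ and a relatively open interval $J\subset[0,1]$ with
$$\emptyset\neq J\cap E\subset\gamma^{-1}(K_j).$$
We shrink $J$ around a point of $E$ so that $\gamma(J)$ has diameter at most $\epsilon/2$.

Let $a<b$ be points of $J\cap E$. Both $\gamma(a)$ and $\gamma(b)$ can be approximated arbitrarily well by images of elements of $g_jN$, and any two such elements are joined by a path $u:[a,b]\to g_jN$. The error of this path is at most
$$d(\rho(u(t)),\gamma(a))+d(\gamma(a),\gamma(t))\leq\epsilon.$$
Thus $[a,b]$ is good. Now let $[s,t]\subset J$ be arbitrary. If it misses $E$, it is good. Otherwise, let $a$ and $b$ be the least and the greatest points of $[s,t]\cap E$. The intervals $[s,a]$, $[a,b]$, $[b,t]$ are good, hence so is $[s,t]$. We conclude that $J\subset O$, a contradiction.

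Therefore $[0,1]$ is good. Take a path $u$ for $\delta=\epsilon$. Then $t\mapsto u(t)u(0)^{-1}$ belongs to $PG$ and has error at most $3\epsilon$.
\end{proof}

Lemma \ref{B} and Proposition \ref{we} together give the main theorem.

\begin{thm}\label{M}
Let $\rho:G\to H$ be a continuous surjective homomorphism of metrizable groups, where $G$ is separable and locally path connected.

1) The map $\Phi:G^\flat\to\Omega H$ is a weak homotopy equivalence.

2) The path component of $1\in H$ consists of the limits $\lim_{t\to1}\rho(u(t))$, where $u:[0,1)\to G$ is continuous and $u(0)=1$.

In particular, if $A$ is a separable unital C*-algebra or a von Neumann algebra with separable predual, one has
$$\pi_n(\Inn(A))\cong\pi_{n-1}(U(A)^\flat),\quad n\geq1.$$
\end{thm}

\begin{cor}\label{inf}
Let $A$ be a separable unital C*-algebra.

1) If $A\cong A\otimes\mathcal O_\infty$, the map $\pi_n(\Inn(A))\to\pi_n(\cInn(A))$ is bijective for $n\geq1$ and injective for $n=0$.

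2) If $A\cong A\otimes\mathcal O_2$, both $\Inn(A)$ and $\cInn(A)$ are weakly contractible.
\end{cor}
\begin{proof}
Consider the maps
$$U(A)^\flat\to\Omega\Inn(A)\to\Omega\cInn(A).$$
The first is a weak homotopy equivalence by Theorem \ref{M}. So is the composite, by Lemma \ref{ac}, 2) and Proposition \ref{we}. This proves 1) for $n\geq1$. If an inner automorphism is connected to the identity in $\cInn(A)$, Proposition \ref{we}, 2) provides such a path consisting of inner automorphisms. This is the case $n=0$.

Statement 2) follows from Lemma \ref{ac}, 3) and Lemma \ref{con}.
\end{proof}

Let $C_\nu A$ be the mapping cone of the unital map $\nu:\mathbb C\to A$, and let $S^nA:=C_0(\mathbb R^n)\otimes A$.

\begin{cor}\label{K}
For every unital Kirchberg algebra $A$, the inclusion $\Inn(A)\subset\Aut(A)$ is injective on $\pi_0$ and gives
$$\pi_n(\Inn(A))\cong\pi_n(\Aut(A))\cong KK(C_\nu A,S^{n+1}A),\quad n\geq1.$$
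Every locally trivial continuous field with fiber $A$ over a simply connected finite CW-complex admits transition functions with values in $\Inn(A)$.
\end{cor}
\begin{proof}
One has $A\cong A\otimes\mathcal O_\infty$. An automorphism homotopic to the identity has the KK-class of the identity, so it is approximately inner by the Kirchberg--Phillips theorem \cite{P}. Thus $\Aut(A)$ and $\cInn(A)$ have the same identity path component, and Corollary \ref{inf} applies. The second isomorphism is the formula of \cite{D}.

Over a simply connected base, the structure group reduces to the identity path component of $\Aut(A)$. The inclusion of the identity path component of $\Inn(A)$ into this group is a weak homotopy equivalence. The same then holds for the classifying spaces, which proves the last assertion.
\end{proof}

For a tracial state $\tau$ on $A$ and a path $w$ in $U(A)$, let $\Delta_\tau(w)\in\mathbb R$ be the de la Harpe--Skandalis determinant \cite{HS}. It equals $\frac1{2\pi i}\int\tau(w'(t)w(t)^*)\,dt$ for smooth paths. It is invariant under homotopies fixing the endpoints, and additive under concatenation and pointwise multiplication. Determinants of paths of automorphisms were used in \cite{KK} as an obstruction to asymptotic innerness. By Theorem \ref{M}, they also obstruct pointwise innerness.

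\begin{cor}\label{rot}
Let $A$ be a separable unital C*-algebra with a tracial state $\tau$. For every $\gamma\in\Omega\Inn(A)$ and $v\in U(A)$, the loop $t\mapsto\gamma(t)(v)v^*$ has determinant $0$. In particular, for an irrational rotation algebra $A_\theta$, the map
$$\pi_1(\Inn(A_\theta))\to\pi_1(\cInn(A_\theta))$$
has infinite cokernel.
\end{cor}
\begin{proof}
The determinant depends only on the homotopy class of $\gamma$. By Theorem \ref{M}, we may assume $\gamma=\Ad u$ with $u\in U(A)^\flat$. On each interval $[0,s]$ with $s<1$, the path $u(t)vu(t)^*v^*$ has determinant $0$ by additivity. On $[s,1]$, the path is uniformly close to $1$, so its determinant tends to $0$ as $s\to1$. This proves the first assertion.

Let $v_1,v_2$ be the generators of $A_\theta$, with $v_2v_1=e^{2\pi i\theta}v_1v_2$. Define a loop by $\gamma(t)(v_1)=e^{2\pi it}v_1$ and $\gamma(t)(v_2)=v_2$. Each $\gamma(t)$ is a limit of automorphisms $\Ad v_2^k$, so $\gamma\in\Omega\cInn(A_\theta)$. The determinant for $v=v_1$ defines a homomorphism $\pi_1(\cInn(A_\theta))\to\mathbb R$. It sends $[\gamma]$ to $1$ and vanishes on the image of $\pi_1(\Inn(A_\theta))$.
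\end{proof}

\begin{cor}\label{vN}
Let $M$ be an infinite dimensional factor with separable predual.

1) If $M$ is not full, then $\Inn(M)$, $\cInn(M)$ and all groups between them are weakly contractible.

2) If $M$ is full, then $\Inn(M)=\cInn(M)$ has the weak homotopy type of $K(\mathbb Z,2)$.

In particular, a II$_1$ factor with separable predual has property $\Gamma$ if and only if its inner automorphism group is weakly contractible.
\end{cor}
\begin{proof}
Lemma \ref{fac} and Lemma \ref{con} give 1). If $M$ is full, $U(M)\to\Inn(M)$ is a principal $\mathbb T$-bundle. The group $U(M)$ is contractible in the strong topology, by the argument of \cite{DD} for infinite factors and by \cite{J} for II$_1$ factors. The homotopy exact sequence gives 2). Finally, a II$_1$ factor is full exactly when it does not have property $\Gamma$ \cite{C}.
\end{proof}

\end{document}
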